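\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A $T(3)$-family with no line meeting half]{A $T(3)$-family in which no line meets half of the sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(k)$ be the largest number with the following property: if every $k$ members of a finite family of planar convex sets are met by a line, then some line meets at least an $\alpha(k)$ fraction of the family. Holmsen proved in 2010 that $\frac13\le\alpha(3)\le\frac12$. We show that $\alpha(3)<\frac12$. That is, there is a finite family of segments such that every three are met by a line, but no line meets half of them. We also show that $\alpha(k)\le 1-\frac{3}{2k}$, so Holmsen's general upper bound $\frac{k-2}{k-1}$ is not attained for any $k\ge3$. Lastly, for families of tight triples we show that the known fraction $\frac13$ is best possible. The main construction superimposes many rotationally symmetric families and uses Kronecker's approximation theorem to make them compatible.
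\end{abstract}

\maketitle

\section{Introduction}

Suppose that finitely many convex sets are drawn in the plane, and that any three of them can be crossed by a line. How many of the sets can be crossed by a single line? Can one always cross half of them?

In this paper we answer the second question in the negative. A \emph{transversal} of a family of sets is a line meeting all of its members. A finite family of compact convex sets in the plane is a \emph{$T(k)$-family} if every $k$ or fewer of its members have a transversal. For $k\ge 3$, let $\alpha(k)$ be the largest number such that every $T(k)$-family $\F$ admits a line meeting at least $\alpha(k)|\F|$ of its members.

Santal\'o \cite{santalo} showed that there is no Helly theorem for lines, so $\alpha(k)<1$ for every $k$. Katchalski and Liu \cite{KL} began the study of the fractional problem, and proved that $\alpha(k)\to1$ as $k\to\infty$. Katchalski conjectured that the right fraction for $k=3$ is $\frac23$ (see \cite{eckhoff08}). This was disproved by Holmsen \cite{holmsen10}, who showed that
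\begin{equation}\label{holmsen}
\Big(\frac{2}{k(k-1)}\Big)^{\frac1{k-2}}\le\alpha(k)\le\frac{k-2}{k-1}.
\end{equation}
In particular $\frac13\le\alpha(3)\le\frac12$. To our knowledge, neither bound on $\alpha(3)$ has been improved since.

A related problem asks for the number of lines needed to meet all the members of a family. Eckhoff constructed a $T(3)$-family for which two lines are not enough \cite{eckhoff73}, and later proved that four always suffice \cite{eckhoff93}. McGinnis and Zerbib \cite{MZ} used the KKM theorem to show that three lines suffice, which gives another proof of $\alpha(3)\ge\frac13$. Csizmadia \cite{csizmadia} showed that the three lines can be taken to be concurrent. These results leave open whether some line always meets half of the sets, since a family that needs three lines may still have such a line.

Our main theorem settles this question.

\begin{theorem}\label{main1}
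There exists a $T(3)$-family $\F$ of segments such that every line meets fewer than $|\F|/2$ members of $\F$. Hence $\alpha(3)<\frac12$.
\end{theorem}

The proof occupies Sections \ref{sec:count}--\ref{sec:choose}. It starts from a \emph{pinwheel} of $n$ long segments, nearly tangent to a circle and equally spaced around it. One pinwheel already gives Holmsen's bound $\frac12$, and we claim no originality for that. If the segments are shortened slightly, then the number of them met by a line is bounded by a function of the direction of the line, and the average of this function is less than $n/2$. We therefore superimpose many pinwheels, rotated by different small angles. The difficulty is to preserve the $T(3)$ property. We show that three segments can fail to have a transversal only if the angles between them are very close to certain critical angles, which depend on the radii of their circles. For generic radii, Kronecker's theorem provides a value of $n$ for which all the critical angles are avoided at once.

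The argument is an existence proof, and we extract no numerical value for $\frac12-\alpha(3)$ from it. The exact value of $\alpha(3)$ remains open.

Our second theorem improves the upper bound in \eqref{holmsen} for every $k\ge4$. For example, it lowers the bound on $\alpha(4)$ from $\frac23$ to $\frac58$.

\begin{theorem}\label{main2}
For every $k\ge3$ we have $\alpha(k)\le1-\frac{3}{2k}$.
\end{theorem}

Its proof, given in Section \ref{sec:k}, uses a single pinwheel. Theorems \ref{main1} and \ref{main2} together give the following.

\begin{corollary}
For every $k\ge3$ we have $\alpha(k)<\frac{k-2}{k-1}$.
\end{corollary}

Our last result concerns the lower bound $\frac13$. Following Holmsen \cite{holmsen13}, three sets $A,B,C$ form a \emph{tight triple} if
\[
\conv(A\cup B)\cap\conv(B\cup C)\cap\conv(C\cup A)\ne\emptyset .
\]
Three sets with a transversal form a tight triple. Holmsen proved that if all triples in a finite family of compact convex sets are tight, then some line meets at least $\frac18$ of the family. McGinnis and Zerbib \cite{MZ} raised this to $\frac13$. We show that their constant is optimal, so any proof of $\alpha(3)>\frac13$ would have to use more than tightness.

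\begin{theorem}\label{main3}
For every $n\ge3$ there is a family of $n$ segments, every three of which form a tight triple, such that no line meets more than $\frac n3+2$ of them.
\end{theorem}

The proof is in Section \ref{sec:tight}.

\section{Preliminaries in Diophantine approximation}

We will use Kronecker's theorem in the following form.

\begin{theorem}[Kronecker; see {\cite[Chapter XXIII]{HW}}]\label{kronecker}
Let $\theta\in\R^d$, and suppose that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\Q$. Then for every non-empty open set $U\subseteq(\R/\Z)^d$ there are infinitely many positive integers $n$ with $n\theta\in U$.
\end{theorem}

\begin{corollary}\label{generic}
Let $f=(f_1,\dots,f_d)$ be a real analytic map on $(0,\infty)^N$ such that the functions $1,f_1,\dots,f_d$ are linearly independent over $\R$. Then almost every $R\in(0,\infty)^N$ has the following property: for every non-empty open set $U\subseteq(\R/\Z)^d$ there are infinitely many positive integers $n\equiv1\pmod3$ with $nf(R)\in U$.
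\end{corollary}

\begin{proof}
A non-trivial rational combination of $1,f_1,\dots,f_d$ is a non-zero analytic function on a connected open set, so its zero set has measure zero. There are countably many such combinations. For $R$ outside all of their zero sets, apply Theorem \ref{kronecker} to the vector $3f(R)$ and the set $U-f(R)$.
\end{proof}

The next lemma averages rounding errors over equally spaced shifts.

\begin{lemma}\label{floors}
If $K$ is an odd positive integer and $x\in\R$, then
\[
\sum_{i=0}^{K-1}\Big\lceil x-\frac iK\Big\rceil\ge Kx
\qquad\text{and}\qquad
\sum_{i=0}^{K-1}\Big\lfloor x-\frac{2i}K\Big\rfloor\le Kx-\frac{3(K-1)}2 .
\]
\end{lemma}

\begin{proof}
Both $i$ and $2i$ run through all residues modulo $K$. Hence in each sum the absolute rounding errors are $c,c+\frac1K,\dots,c+\frac{K-1}K$ in some order, for some $c\ge0$. They add up to at least $\frac{K-1}2$. Without rounding, the two sums equal $Kx-\frac{K-1}2$ and $Kx-(K-1)$.
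\end{proof}

\section{Pinwheels}

Write $e(\theta)=(\cos\theta,\sin\theta)$. Angles, and intervals of angles, are read modulo $2\pi$. Given $0<R<M$ and $|\sigma|<\pi/2$, the segment of \emph{radius} $R$ and \emph{angle} $\eta$ is
\[
S(\eta)=\big[\,R\,e(\eta+\sigma),\ M\,e(\eta+\pi/2)\,\big].
\]
Its first endpoint is its \emph{tail}, and its second endpoint is its \emph{head}. A \emph{pinwheel} consists of the segments $S(\eta)$ for $n$ equally spaced angles $\eta$.

Every line has the form $\ell(t,r)=\{y \mid y\cdot e(t)=r\}$ with $r\ge0$. This line meets $S(\eta)$ if and only if
\begin{equation}\label{between}
r\ \text{ lies weakly between }\ R\cos(\eta+\sigma-t)\ \text{ and }\ M\sin(t-\eta).
\end{equation}
Put $a=\arccos(r/R)$ and $b=\arcsin(r/M)$ when these are defined, and let
\[
T=[t-\sigma-a,\ t-\sigma+a],\qquad H=[t-\pi+b,\ t-b].
\]
We set $T=\emptyset$ if $r>R$, and $H=\emptyset$ if $r>M$.

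\begin{lemma}\label{arcs}
If $\ell(t,r)$ meets $S(\eta)$, then $\eta\in H\cup T$. Moreover, if $r\le R$, $a>|\sigma-b|$ and $a+b+\sigma<\pi$, then $\ell(t,r)$ meets $S(\eta)$ if and only if
\[
\eta\in[t-\pi+b,\ t-\sigma-a]\ \cup\ [t-b,\ t-\sigma+a].
\]
These two arcs have total length $\pi-2\sigma$.
\end{lemma}

\begin{proof}
The tail satisfies $y\cdot e(t)\ge r$ exactly when $\eta\in T$, with strict inequality exactly when $\eta$ is interior to $T$. The same holds for the head and $H$. So the line meets $S(\eta)$ if and only if $\eta$ lies in $H\cup T$ and is not interior to both arcs. Under the additional hypotheses we have
\[
t-\pi+b<t-\sigma-a<t-b<t-\sigma+a<t+\pi,
\]
which gives the stated description.
\end{proof}

\section{Counting the segments met by a line}\label{sec:count}

We now define the family used in Theorem \ref{main1}. Until the end of Section \ref{sec:choose} we fix
\[
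\delta=0.26,\qquad\varepsilon=0.01,\qquad K=201,
\]
and for a large integer $n$ we put
\[
h=\frac{2\pi}n,\qquad\sigma=\delta h,\qquad M=\frac1{\varepsilon h}.
\]
Let $1<R_0<R_1<\dots<R_{K^2-1}<2$, and let $o_j=(j\bmod K)/K$. \emph{Layer $j$} is the pinwheel of radius $R_j$ with angles $\eta\in h(o_j+\Z)$. We denote by $\F(R,n)$ the union of the $K^2$ layers. It consists of $K^2n$ distinct segments.

\begin{proposition}\label{count}
Fix the radii. If $n$ is large enough, then every line meets fewer than $K^2n/2$ members of $\F(R,n)$.
\end{proposition}

\begin{proof}
Take $n$ so large that $M>4$, $\delta h<\pi/4$ and $R_0\cos(\delta h)\ge1$. Consider a line $\ell(t,r)$. We may assume that $r\le M$, since otherwise it meets no segment. Write $a_j$ and $T_j$ for the values of $a$ and $T$ in layer $j$. The number $b$ and the arc $H$ are the same in all layers. Note that if $r\le2$, then $b\le\arcsin(2\varepsilon h)\le\pi\varepsilon h<\delta h$.

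Call layer $j$ \emph{outer} if $r\le R_j$ and $a_j>\delta h-b$, and \emph{inner} otherwise. Since the radii increase, all inner layers precede all outer layers. Divide the layers into $K$ \emph{blocks} of $K$ consecutive layers. Within a block, $o_j$ takes each of the values $0,\frac1K,\dots,\frac{K-1}K$ once. At most one block contains layers of both kinds.

Suppose that layer $j$ is inner. Then either $r>R_j$, or $r\le R_j$ and $a_j\le\delta h-b$. In both cases $T_j\subseteq H$ and $r\ge R_j\cos(\delta h)\ge1$, so that $b\ge r/M\ge\varepsilon h$. By Lemma \ref{arcs}, the angles of the segments met in this layer lie in the arc $H$, whose length is at most $\pi-2\varepsilon h$. The angles in a whole block are equally spaced with difference $h/K$. Therefore, in a block of inner layers, the number of segments met is at most
\begin{equation}\label{inner}
\frac{Kn}2-2\varepsilon K+1=\frac{Kn}2-3.02 .
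\end{equation}

Suppose now that layer $j$ is outer. Then the second part of Lemma \ref{arcs} applies. Write $t'=t/h$, $a_j'=a_j/h$ and $b'=b/h$. An interval $[u,v]$ contains $\lfloor v-o_j\rfloor-\lceil u-o_j\rceil+1$ points of $o_j+\Z$, so the number of segments met in layer $j$ is
\begin{multline*}
\lfloor t'-\delta-a_j'-o_j\rfloor+\lfloor t'-\delta+a_j'-o_j\rfloor\\
-\Big\lceil t'-\frac n2+b'-o_j\Big\rceil-\lceil t'-b'-o_j\rceil+2 .
\end{multline*}
The first two terms add up to at most $\lfloor2t'-2\delta-2o_j\rfloor$, which does not involve the radius. By Lemma \ref{floors}, in a block of outer layers the number of segments met is at most
\begin{multline}\label{outer}
K(2t'-2\delta)-\frac{3(K-1)}2-K\Big(2t'-\frac n2\Big)+2K\\
=\frac{Kn}2-\Big(2\delta-\frac12\Big)K+\frac32=\frac{Kn}2-2.52 .
\end{multline}

Finally, in any layer the angles of the segments met lie in at most two arcs of total length at most $\pi$. So every block, including a mixed one, contributes at most $K(\frac n2+2)$. Together with \eqref{inner} and \eqref{outer}, this bounds the total by
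\[
\frac{K^2n}2+2K-2.52\,(K-1)=\frac{K^2n}2-102 . \qedhere
\]
\end{proof}

\section{Finding transversals for triples}\label{sec:triples}

In this section we locate the triples that may fail to have a transversal. Consider three segments $S_1,S_2,S_3$ with $\sigma=\delta h$ and $M=1/(\varepsilon h)$, with radii $x=(x_1,x_2,x_3)$, and with angles $\eta_1\le\eta_2\le\eta_3\le\eta_1+2\pi$. Their \emph{gaps} are
\[
g_1=\eta_3-\eta_2,\qquad g_2=\eta_1+2\pi-\eta_3,\qquad g_3=\eta_2-\eta_1 .
\]
Indices are taken modulo $3$, so $g_i$ is the angle from $S_{i+1}$ to $S_{i+2}$.

For $x\in(0,\infty)^3$, the sum $\sum_i\arcsin(\lambda x_i)$ increases from $0$ to a value larger than $\pi/2$ as $\lambda$ goes from $0$ to $1/\max_i x_i$. Let $\lambda=\lambda(x)$ be the point at which it equals $\pi/2$, and define the \emph{critical gaps}
\[
\gamma_i(x)=\frac\pi2+\arcsin(\lambda x_i).
\]
They satisfy
\begin{equation}\label{critical}
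\gamma_1+\gamma_2+\gamma_3=2\pi,\qquad\cos\gamma_i=-\lambda x_i .
\end{equation}
By the implicit function theorem, $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is analytic. It is unchanged when $x$ is scaled, its coordinates are permuted along with those of $x$, and $\gamma_i(1,1,1)=2\pi/3$.

On the plane $\Pi=\{z\in\R^3\mid z_1+z_2+z_3=0\}$ define
\[
D(z)=\max\{z_2-z_3,\ z_3-z_1,\ z_1-z_2\}.
\]
For $c>0$, the set $\{D\le c\}$ is the triangle with vertices $(-c,c,0)$, $(0,-c,c)$ and $(c,0,-c)$. In particular, $|z_i|\le D(z)$ for all $i$. We put
\[
m=0.55,\qquad\Delta=\{z\in\Pi\mid D(z)\le m\}.
\]

\begin{proposition}\label{local}
There exist $\rho\in(0,1)$ and $h_0>0$ with the following property. If $x\in[1,1+\rho]^3$, $0<h\le h_0$, and $S_1,S_2,S_3$ have no transversal, then
\[
\frac{g-\gamma(x)}h\in\Delta .
\]
\end{proposition}

\begin{proof}
We first treat triples whose gaps are nearly equal. Let $p_i$ and $q_i$ be the tail and head of $S_i$. The affine function
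\[
\Phi_i(y)=\det(p_{i+1}-p_{i-1},\ y-p_{i-1})
\]
vanishes on the line through the tails of $S_{i-1}$ and $S_{i+1}$. If $p_1,p_2,p_3$ form a counterclockwise triangle, then $\Phi_i(p_i)<0$, so this line is a transversal whenever $\Phi_i(q_i)\ge0$. Since $\det(v,e(\eta+\pi/2))=v\cdot e(\eta)$, we have $\Phi_i(q_i)=M\,F_i(g,x,h)$, where
\begin{multline*}
F_i(g,x,h)=x_{i+1}\cos(g_{i-1}+\delta h)-x_{i-1}\cos(g_{i+1}-\delta h)\\
-\varepsilon h\,x_{i-1}x_{i+1}\sin g_i .
\end{multline*}
By \eqref{critical}, $F_i(\gamma(x),x,0)=0$. At the point where all gaps equal $2\pi/3$, all radii equal $1$ and $h=0$, the partial derivatives of $\frac2{\sqrt3}F_i$ with respect to $g_{i+1}$, $g_{i-1}$, $g_i$ and $h$ are
\[
1,\qquad-1,\qquad0,\qquad-(2\delta+\varepsilon)=-0.53 .
\]
Choose $\omega>0$ so small that, whenever $0\le h\le\omega$, $|g_j-2\pi/3|\le\omega$ and $|x_j-1|\le\omega$ for all $j$, these partial derivatives are within $0.001$ of the listed values and the tails form a counterclockwise triangle. Take $\rho,h_0\le\omega$, with $\rho$ so small that $|\gamma_j(x)-2\pi/3|\le\omega$ on $[1,1+\rho]^3$.

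Suppose that $|g_j-2\pi/3|\le\omega$ for all $j$, and that $z=(g-\gamma(x))/h$ satisfies $D(z)>m$. Choose $i$ with $z_{i+1}-z_{i-1}=D(z)$. The mean value theorem, applied between $(\gamma(x),x,0)$ and $(g,x,h)$, gives
\[
\frac{2}{\sqrt3\,h}F_i(g,x,h)\ \ge\ D(z)-0.53-0.001\big(3D(z)+1\big)\ >\ 0 .
\]
Hence the triple has a transversal.

It remains to treat the compact set $G$ of gap vectors with $\max_j|g_j-2\pi/3|\ge\omega$. We show that, after decreasing $\rho$ and $h_0$, all such triples have transversals. By rotating the plane we may assume that $\eta_1=0$.

Fix $g\in G$. We claim that there are $t$ and $a\in(0,\pi/2)$ such that
\begin{equation}\label{open}
\eta_1,\eta_2,\eta_3\in(t-\pi,\ t-a)\cup(t,\ t+a).
\end{equation}
The gaps are not all equal, so in the cyclic order some largest gap $u$ is followed by a strictly smaller gap $v$. Note that $u>2\pi/3$. If $u>\pi$, then the three angles lie in a closed arc shorter than $\pi$, and this arc fits inside $(t-\pi,t-a)$ for suitable $t$ and small $a$. If $u\le\pi$, choose $a$ with $\pi-u<a<\min\{\pi-v,\pi/2\}$. For a small $s>0$, choose $t$ so that the angle lying between the gaps $u$ and $v$ is $t-\pi+s$. The other two angles are then $t-\pi+s+v\in(t-\pi,t-a)$ and $t+\pi+s-u\in(t,t+a)$. This proves \eqref{open}.

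Let $r=\cos a$. On the first arc in \eqref{open} we have $\cos(\eta-t)<r$ and $\sin(t-\eta)>0$. On the second we have $\cos(\eta-t)>r$ and $\sin(t-\eta)<0$. These inequalities are strict, and $\sigma\to0$ and $M\to\infty$ as $h\to0$. So by \eqref{between}, the line $\ell(t,r)$ is a transversal for all gap vectors in a neighborhood of $g$, all radii close enough to $1$, and all small enough $h$. Finitely many of these neighborhoods cover $G$, and the proposition follows.
\end{proof}

\section{Choosing the parameters}\label{sec:choose}

We now choose the radii and the integer $n$ so that the conclusion of Proposition \ref{local} fails for every triple in $\F(R,n)$. Let
\[
\TT=\{z\in(\R/\Z)^3\mid z_1+z_2+z_3=0\}.
\]
Any two coordinates identify $\TT$ with $(\R/\Z)^2$. We give $\TT$ its uniform probability measure, which is invariant under translations, negation and permutations of the coordinates. Let $\B\subseteq\TT$ be the image of $\Delta$ modulo $1$. It is compact and invariant under cyclic shifts of the coordinates.

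The three parts of the next lemma will handle triples of segments taken from one, two and three layers, respectively.

\begin{lemma}\label{room}
The set $\B$ has the following properties.
\begin{enumerate}
\item $(-\frac13,-\frac13,-\frac13)\notin\B$.
\item For every $y\in\R$, the set of $s\in\R/\Z$ with $(2s,\,y-s,\,-y-s)\notin\B$ is open and non-empty.
\item For all $w,w'\in\TT$, the set of $u\in\TT$ with $w-u\notin\B$ and $w'-(u_1,u_3,u_2)\notin\B$ is open and non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets in (2) and (3) are open because $\B$ is compact.

(1) If $z\in\Pi$ reduces to this point, then $z\ne0$ and the differences $z_i-z_j$ are integers. Hence $D(z)\ge1>m$.

(2) Suppose that $z\in\Delta$ reduces to $(2s,y-s,-y-s)$, and put $c=z_2-z_3$. Then $c\in(2y+\Z)\cap[-2m,m]$. Since $3m<2$, there are at most two possible values of $c$. If there are two, then the smaller is at most $m-1$. We have $z=(c-2z_2,\,z_2,\,z_2-c)$, so $D(z)\le m$ implies
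\[
\frac{c-m}3\le z_2\le\frac{m+2c}3 .
\]
This interval has length $(2m+c)/3$, and $s\equiv y-z_2\pmod 1$. Thus the excluded values of $s$ have measure at most $m+(m-\frac13)<1$.

(3) In the coordinates $(z_1,z_2)$, the triangle $\Delta$ has vertices $(-m,m)$, $(0,-m)$ and $(m,0)$, so its area is $\frac32m^2<\frac12$. Each of the two conditions therefore excludes a set of measure less than $\frac12$.
\end{proof}

To apply Kronecker's theorem we need to know that the critical gaps satisfy no linear relations besides the obvious ones. Put $\varphi(y)=\gamma_2(y,1,1)$ for $y>0$.

\begin{lemma}\label{independent}
The following functions of $(R_0,\dots,R_{N-1})\in(0,\infty)^N$ are linearly independent over $\R$:
\begin{itemize}
\item the constant function $1$;
\item the functions $\varphi(R_j/R_k)$, for $j\ne k$;
\item the functions $\gamma_2(R_j,R_k,R_l)$ and $\gamma_3(R_j,R_k,R_l)$, for $j<k<l$.
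\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a linear combination vanishes identically. Fix $j<k<l$, and let $c_2,c_3$ be the coefficients of the two functions belonging to this triple. Differentiating once in each of $R_j,R_k,R_l$ removes all other terms, so
\[
\partial_1\partial_2\partial_3(c_2\gamma_2+c_3\gamma_3)=0\quad\text{on }(0,\infty)^3 .
\]
By the implicit function theorem, $\lambda$ and $\gamma$ extend analytically across the set where $x_1=0$ and $x_2,x_3>0$. On this set
\[
\lambda=(x_2^2+x_3^2)^{-1/2},\quad\sin\gamma_2=\lambda x_3,\quad\sin\gamma_3=\lambda x_2,\quad\partial_1\gamma_1=\lambda .
\]
Differentiating $\sum_i\gamma_i=2\pi$ and $x_3\cos\gamma_2=x_2\cos\gamma_3$ in $x_1$ at $x_1=0$ gives $\partial_1\gamma_2+\partial_1\gamma_3=-\lambda$ and $x_3^2\,\partial_1\gamma_2=x_2^2\,\partial_1\gamma_3$. Hence
\[
f(x_2,x_3):=\partial_1(c_2\gamma_2+c_3\gamma_3)(0,x_2,x_3)=-\frac{c_2x_2^2+c_3x_3^2}{(x_2^2+x_3^2)^{3/2}} .
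\]
The mixed second derivative of $f$ vanishes, so
\[
f(x_2,x_3)=f(x_2,L)+f(L,x_3)-f(L,L)
\]
for every $L>0$. Letting $L\to\infty$ gives $f=0$, and thus $c_2=c_3=0$.

Only the constant and the functions $\varphi(R_j/R_k)$ remain. Fix $j<k$, let $c,c'$ be the coefficients of $\varphi(R_j/R_k)$ and $\varphi(R_k/R_j)$, and put $\psi(y)=c\,\varphi(y)+c'\varphi(1/y)$. Differentiating once in $\log R_j$ and once in $\log R_k$ shows that $\psi$ is an affine function of $\log y$. It is bounded, so it is constant. From the definition of $\gamma$,
\[
\lim_{y\to0}\varphi(y)=\frac{3\pi}4,\qquad\varphi(1)=\frac{2\pi}3,\qquad\lim_{y\to\infty}\varphi(y)=\frac\pi2 .
\]
Comparing the limits of $\psi$ at $0$ and $\infty$ gives $c=c'$. Comparing them with $\psi(1)$ gives $\frac{5\pi}4c=\frac{4\pi}3c$. So $c=c'=0$, and then the constant term vanishes too.
\end{proof}

We can now prove the main theorem.
\medskip

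\noindent{\bf Theorem \ref{main1}.} \emph{There exists a $T(3)$-family $\F$ of segments such that every line meets fewer than $|\F|/2$ members of $\F$. Hence $\alpha(3)<\frac12$.}

\begin{proof}
Let $\rho$ and $h_0$ be as in Proposition \ref{local}. Let $f$ be the list of non-constant functions in Lemma \ref{independent}, with $N=K^2$, each divided by $2\pi$. Choose radii
\[
1<R_0<R_1<\dots<R_{K^2-1}<1+\rho
\]
for which the conclusion of Corollary \ref{generic} holds.

For an ordered triple $(j,k,l)$ of layers, not necessarily distinct, define two points of $\TT$ by
\[
w_{jkl}=(o_l-o_k,\ o_j-o_l,\ o_k-o_j),\qquad u_{jkl}=\frac n{2\pi}\,\gamma(R_j,R_k,R_l).
\]
If $S_1,S_2,S_3$ are ordered as in Section \ref{sec:triples} and belong to the layers $j,k,l$ respectively, then $(g-\gamma)/h$ reduces to $w_{jkl}-u_{jkl}$ modulo $1$. So by Proposition \ref{local}, $\F(R,n)$ is a $T(3)$-family provided that $2\pi/n\le h_0$ and
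\begin{equation}\label{goal}
w_{jkl}-u_{jkl}\notin\B\qquad\text{for all }(j,k,l).
\end{equation}
This condition is unchanged by a cyclic shift of $(j,k,l)$, so there are three cases to consider.

For the triple $(j,j,j)$ we have $w_{jjj}=0$ and $u_{jjj}=(\frac n3,\frac n3,\frac n3)$. By Lemma \ref{room}(1), condition \eqref{goal} holds whenever $n\equiv1\pmod3$.

For the triple $(j,k,k)$ with $j\ne k$ we have
\[
w_{jkk}-u_{jkk}=(2s,\ y-s,\ -y-s),
\]
where $y=o_j-o_k$ and $s=\frac n{2\pi}\varphi(R_j/R_k)$. By Lemma \ref{room}(2), condition \eqref{goal} holds whenever $s$ lies in a certain non-empty open subset of $\R/\Z$.

For $j<k<l$ we must treat both $(j,k,l)$ and $(j,l,k)$. The point $u_{jlk}$ is obtained from $u_{jkl}$ by exchanging the last two coordinates. By Lemma \ref{room}(3), condition \eqref{goal} holds for both triples whenever
\[
\frac n{2\pi}\big(\gamma_2(R_j,R_k,R_l),\ \gamma_3(R_j,R_k,R_l)\big)
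\]
lies in a certain non-empty open subset of $(\R/\Z)^2$.

These open sets do not depend on $n$, and they constrain disjoint groups of coordinates of $nf(R)$. Let $U$ be their product. By the choice of the radii, there are infinitely many $n\equiv1\pmod3$ with $nf(R)\in U$. For a large enough such $n$, the family $\F(R,n)$ is a $T(3)$-family, and by Proposition \ref{count} every line meets fewer than half of its members.
\end{proof}

The same ratio is achieved by arbitrarily large families. Indeed, by compactness, a subfamily with no transversal still has none after its members are lengthened slightly. So we may replace each segment by any fixed number of distinct, slightly longer segments containing it.

\section{Bounding the fraction for larger $k$}\label{sec:k}

For $k\ge4$ we lengthen the segments of one pinwheel, which corresponds to taking $\sigma<0$. The $T(k)$ property will follow from a fact about points on a circle.

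\begin{lemma}\label{antipodal}
Let $P$ be a non-empty set of at most $k$ angles, and let $0<L<3\pi/k$. Then there are $t$ and $0<u\le v$ with $u+v=L$ such that the arcs $[t-u,t]$ and $[t+\pi-v,t+\pi]$ contain no point of $P$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the least positive number with $t-d(t)\in P$ modulo $2\pi$, and let $d'(t)$ be the least positive number with $t-d'(t)\in P$ modulo $\pi$. Then $\sum_{t\in P}d(t)=2\pi$ and $\sum_{t\in P}d'(t)\ge\pi$. Since $d(t+\pi)\ge d'(t)$, some $t_0\in P$ satisfies $d(t_0)+d(t_0+\pi)\ge3\pi/k>L$.

Choose positive $u<d(t_0)$ and $v<d(t_0+\pi)$ with $u+v=L$, and take $t$ slightly smaller than $t_0$. If $u>v$, replace $t$ by $t+\pi$ and exchange $u$ and $v$.
\end{proof}

\noindent{\bf Theorem \ref{main2}.} \emph{For every $k\ge3$ we have $\alpha(k)\le1-\frac3{2k}$.}

\begin{proof}
Fix $s$ with $\frac\pi2-\frac{3\pi}{2k}<s<\frac\pi2$, and consider a pinwheel of $n$ segments with $R=1$, $\sigma=-s$ and $M$ large.

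Given a set $P$ of at most $k$ of its angles, apply Lemma \ref{antipodal} with $L=\pi-2s$, and put $a=u+s$. Then $s<a\le\pi/2$ and
\[
P\subseteq(t-\pi,\ t+s-a)\cup(t,\ t+s+a).
\]
Since $b\to0$ as $M\to\infty$, Lemma \ref{arcs} shows that for large $M$ the line $\ell(t,\cos a)$ meets all the segments with angles in $P$. There are finitely many sets $P$, so the pinwheel is a $T(k)$-family when $M$ is large enough.

Now consider any line $\ell(t,r)$. We claim that the angles of the segments it meets lie in at most two arcs of total length at most $\pi+2s$. If $r>1$, they lie in $H$. If $r\le1$ and $a\le s+b$, they lie in $H\cup T$, and these arcs have total length $\pi-2b+2a\le\pi+2s$. If $r\le1$ and $a>s+b$, the claim is the second part of Lemma \ref{arcs}. Therefore
\[
\alpha(k)\le\frac12+\frac s\pi+\frac2n .
\]
Letting $n\to\infty$ and $s\to\frac\pi2-\frac{3\pi}{2k}$ completes the proof.
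\end{proof}

\section{Piercing families of tight triples}\label{sec:tight}

Our last example consists of equal chords of a circle. Similar families of chords were used by McGinnis \cite{mcginnis}, building on an example of Eckhoff \cite{eckhoff73}, to bound the number of piercing lines from below.

We need a classical fact. Suppose that the main diagonals of a convex hexagon $V_1\cdots V_6$ inscribed in a circle pass through a common point $O$. Then
\begin{equation}\label{ceva}
|V_1V_2|\,|V_3V_4|\,|V_5V_6|=|V_2V_3|\,|V_4V_5|\,|V_6V_1| .
\end{equation}
Indeed, similar triangles give $|V_iV_{i+1}|/|V_{i+3}V_{i+4}|=|OV_i|/|OV_{i+4}|$, with indices modulo $6$, and we multiply these identities for $i=1,3,5$.

\begin{lemma}\label{chords}
Any three chords of length $1$ of the unit circle form a tight triple.
\end{lemma}

\begin{proof}
Suppose that $C_1,C_2,C_3$ do not form a tight triple. Then they are pairwise disjoint. Each cuts off an arc of length $\pi/3$, and these three arcs are pairwise disjoint as well. Number the chords counterclockwise, with indices modulo $3$. The three gaps between the arcs have total length $\pi$.

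The sets $Q_i=\conv(C_{i+1}\cup C_{i+2})$ have no common point. Separating $Q_1\times Q_2\times Q_3$ from the diagonal of $(\R^2)^3$, we obtain affine functions $f_1,f_2,f_3$ with $f_i>0$ on $Q_i$ and $f_1+f_2+f_3=0$. It follows that $f_i<0$ on $C_i$. A line meets the circle at most twice, so $f_i$ has exactly one zero in each of the two gaps next to $C_i$, and no other zeros on the circle.

In the gap from $C_i$ to $C_{i+1}$ we therefore have $f_{i+2}>0$. So $f_{i+1}$ is already negative at the zero of $f_i$, which means that the zero of $f_{i+1}$ comes first. In cyclic order, the six zeros thus belong to $f_2,f_1,f_3,f_2,f_1,f_3$. They form an inscribed hexagon whose main diagonals lie on the lines $f_i=0$. These diagonals are concurrent because $f_1+f_2+f_3=0$.

Three alternate sides of the hexagon span arcs that properly contain the arcs of $C_1,C_2,C_3$. These arcs have lengths strictly between $\pi/3$ and $4\pi/3$, so each of these sides is longer than $1$. The other three sides span arcs of total length less than $\pi$. By concavity of the sine their average length is less than $1$, and hence so is their product. This contradicts \eqref{ceva}.
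\end{proof}

\noindent{\bf Theorem \ref{main3}.} \emph{For every $n\ge3$ there is a family of $n$ segments, every three of which form a tight triple, such that no line meets more than $\frac n3+2$ of them.}

\begin{proof}
Take the chords $[e(\theta),e(\theta+\pi/3)]$ for $n$ equally spaced angles $\theta$. By Lemma \ref{chords}, every three form a tight triple. A line that meets one of the chords also meets the closed arc of length $\pi/3$ that the chord cuts off. The line meets the circle in at most two points, and each point lies in at most $\frac n6+1$ of these arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{csizmadia}
M. Csizmadia, Improvement on line transversals of families of connected sets in the plane, arXiv:2509.00138 (2025).

\bibitem{eckhoff73}
J. Eckhoff, Transversalenprobleme in der Ebene, \emph{Arch. Math. (Basel)} 24 (1973), 195--202.

\bibitem{eckhoff93}
J. Eckhoff, A Gallai-type transversal problem in the plane, \emph{Discrete Comput. Geom.} 9 (1993), 203--214.

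\bibitem{eckhoff08}
J. Eckhoff, Common transversals in the plane: the fractional perspective, \emph{European J. Combin.} 29 (2008), 1872--1880.

\bibitem{HW}
G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{holmsen10}
A. F. Holmsen, New results for $T(k)$-families in the plane, \emph{Mathematika} 56 (2010), 86--92.

\bibitem{holmsen13}
A. F. Holmsen, Geometric transversal theory: $T(3)$-families in the plane, in \emph{Geometry---Intuitive, Discrete, and Convex}, Bolyai Soc. Math. Stud. 24 (2013), 187--203.

\bibitem{KL}
M. Katchalski and A. Liu, Symmetric twins and common transversals, \emph{Pacific J. Math.} 86 (1980), 513--515.

\bibitem{mcginnis}
D. McGinnis, Piercing families of convex sets in the plane that avoid a certain subfamily with lines, arXiv:2204.10490 (2022).

\bibitem{MZ}
D. McGinnis and S. Zerbib, Line transversals in families of connected sets in the plane, \emph{SIAM J. Discrete Math.} 36 (2022), 2916--2919.

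\bibitem{santalo}
L. A. Santal\'o, A theorem on sets of parallelepipeds with parallel edges, \emph{Publ. Inst. Mat. Univ. Nac. Litoral} 2 (1940), 49--60.

\end{thebibliography}

\end{document}
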